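\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\Majority}{\mathsf{Majority}}
\newcommand{\Parity}{\mathsf{Parity}}

\title{Shallow Circuits for Majority from Non-Attacking Rooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecomte and Ramakrishnan recently proved that symmetric functions have depth-$d$ circuits of size $2^{O(n^{1/(d-1)})}$, which is optimal for $\Majority$. Their circuits verify the Hamming weight modulo several coprime numbers and combine the results by the Chinese Remainder Theorem.

We give a shorter proof, in which a single test reports the entire weight. It rests on a parlor trick: a full set of non-attacking rooks on a consecutively numbered board always covers the same total. The proof for all depths fits in under a page, needs no primes or coprime moduli, and also applies to weighted sums with polynomially bounded coefficients.
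\end{abstract}

\section{Introduction}

Counting is among the first things we ask of any model of computation. For circuits with a constant number of layers of $\AND$ and $\OR$ gates, it is also among the first things we learned to be expensive. H{\aa}stad \cite{Has86} showed that at depth $d$, both $\Parity$ and $\Majority$ need $2^{\Omega(n^{1/(d-1)})}$ gates.

For $\Parity$, divide-and-conquer meets this bound. For $\Majority$ it loses a power of $\log n$ in the exponent \cite{KPPY84}, because the weight of a block takes about $\log n$ bits to write down. Whether the loss was necessary stayed open for decades, even at depth $3$ \cite{HJP93}. In September 2026, Lecomte and Ramakrishnan showed that it is not, with a construction they credit to GPT-6 Astra.

\begin{theorem}[\cite{LR26}]\label{thm:main}
Fix $d\ge2$. If $f\colon\{0,1\}^n\to\{0,1\}$ is symmetric, then some depth-$d$ circuit with $2^{O(n^{1/(d-1)})}$ gates computes $f$.
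\end{theorem}

This note gives a simpler proof. It has two steps.
\begin{itemize}
\item Cut the input into $k$ blocks, and add a fixed shift to the weight of each block modulo a power of $k$. The \emph{test} asks that any two of the results differ in every base-$k$ digit. If they do, then the shifts alone determine the weight of the input.
\item Under uniformly random shifts all the digits are independent, so any input passes with probability $2^{-O(k)}$. Hence $2^{O(k)}$ tests cover the whole hypercube.
\end{itemize}

The plan of shifting block weights, comparing them in pairs, covering with random tests, and recursing on the comparisons is due to \cite{LR26}. What is new is the test, together with an induction hypothesis that suits it. They let us drop three parts of the original argument.
\begin{enumerate}
\item \emph{The Chinese remaindering.} The original chooses $d-1$ coprime prime powers of controlled size, builds a separate partition and a separate test for each, and combines them. We use one partition and one vector of shifts.
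\item \emph{The target weight.} The original first decomposes $f$ into the functions $\mathbf 1[|x|=t]$. Our list of tests is chosen once, and $f$ only decides which of them to keep.
\item \emph{The conditioning.} The original constrains the sum of the shifts according to $t$, and has to count successful shifts under that constraint. Our shifts are independent and uniform.
\end{enumerate}

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:three} explains the idea at depth $3$, where the test can be drawn on a chessboard. Section~\ref{sec:d} contains the complete proof of Theorem~\ref{thm:main} and does not depend on Section~\ref{sec:three}. It ends with an optional remark that makes the circuits explicit.

\paragraph{AI disclosure.} The proofs and text of this note were produced by an AI model, Claude. They have not been machine-checked.

\subsection{Related work}

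\paragraph{Upper bounds.} We know of no earlier proof of Theorem~\ref{thm:main} other than that of \cite{LR26}. As its authors explain, asking random values to be distinct in order to gain a factor of $k!$ is the idea behind color-coding \cite{AYZ95}. Covering the inputs with random CNFs is also an established method, used for $\Majority$ by Amano \cite{Ama23}.

\paragraph{Sums and digits.} The rook trick is recreational folklore, popularized by Gardner \cite{Gar59}. Abboud, Lewi, and Williams \cite{ALW14} split numbers into digits on the way to turning a condition on a sum into conditions on pairs, in their reduction from $k$-SUM to $k$-Clique. Their pairwise conditions are different from ours.

\paragraph{Lower bounds.} Divide-and-conquer is optimal for $\Majority$ in a natural restricted model \cite{LRT22}, and the depth-$3$ complexity of $\Majority$ with bottom fan-in three is now known up to polynomial factors \cite{GKPRST26}. Outside the symmetric functions, recent preprints give explicit functions that are harder than $\Parity$, first at depth $3$ \cite{OAI26} and then at larger depths (see \cite{LZ26}).

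\section{Preliminaries}\label{sec:prelim}

\paragraph{Functions.} The \emph{weight} $|x|$ of $x\in\{0,1\}^n$ is $x_1+\dots+x_n$. A function $f$ is \emph{symmetric} if $f(x)=g(|x|)$ for some $g\colon\mathbb Z\to\{0,1\}$. We write $u\bmod M$ for the remainder of $u$ in $\{0,\dots,M-1\}$. We use the estimates $1-p\le e^{-p}$ and $k!/k^k\ge e^{-k}$. The second holds because $k^k/k!$ is one term of the series for $e^k$.

\paragraph{Circuits.} Circuits read literals $x_i,\neg x_i$ and consist of alternating layers of $\AND$ and $\OR$ gates of unbounded fan-in. An empty $\AND$ is $1$ and an empty $\OR$ is $0$. \emph{Size} counts gates and \emph{depth} counts layers. A depth-$d$ circuit is $\Sigma_d$ if its top gate is an $\OR$, and $\Pi_d$ if it is an $\AND$.

We need three standard facts. Negation exchanges $\Sigma_d$ and $\Pi_d$ without changing the size. A function of $m$ variables has a DNF ($\Sigma_2$) and a CNF ($\Pi_2$) of size at most $2^m+1$, read off from its truth table. An $\AND$ of $\Pi_d$ circuits becomes a single $\Pi_d$ circuit when their top gates are merged, and its size is at most the sum of their sizes.

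\section{Depth 3}\label{sec:three}

We start with an informal account. A $\Sigma_3$ circuit is an $\OR$ of CNFs, so it amounts to making a guess and then checking it. Within size $2^{O(\sqrt n)}$ we can guess $O(\sqrt n)$ bits and run polynomially many checks that each read $O(\sqrt n)$ variables. Cut the input into $k\approx\sqrt n$ blocks. A check may then look at two blocks, but we cannot afford to guess all the block weights, which would take about $k\log k$ bits. We need a way to learn the sum of $k$ numbers without learning the numbers.

A magician has one. Number the cells of a $k\times k$ board consecutively, and let a spectator secretly place $k$ rooks, no two in the same row or column. The magician announces the total of the occupied cells without looking (Figure~\ref{fig:rooks}). This works because the cell in row $r$ and column $q$ carries the number $kr+q$, and each row and each column is used exactly once.

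\begin{figure}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
0 & \fbox{\textbf{1}} & 2 & 3\\ \hline
4 & 5 & 6 & \fbox{\textbf{7}}\\ \hline
\fbox{\textbf{8}} & 9 & 10 & 11\\ \hline
12 & 13 & \fbox{\textbf{14}} & 15\\ \hline
\end{tabular}
\caption{Any four non-attacking rooks on this board cover a total of $30$.}
\label{fig:rooks}
\end{figure}

Two features make the trick useful to a circuit. Being non-attacking can be checked two rooks at a time. It is also fairly common: $k$ random rooks are non-attacking with probability $2^{-O(k)}$, and $O(k)$ bits is what we can afford to guess. So we let each block place one rook.

\begin{theorem}\label{thm:three}
Symmetric functions of $n$ variables have $\Sigma_3$ circuits of size $2^{O(\sqrt n)}$.
\end{theorem}

\begin{proof}
Let $f(x)=g(|x|)$ and $k=\lfloor\sqrt n\rfloor+1$, so that $n<k^2$. Divide the variables into $k$ blocks of at most $k$ variables each, with weights $w_1,\dots,w_k$.

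\medskip\noindent\textbf{The test.} Given $s\in\{0,\dots,k^2-1\}^k$, put rook $i$ on cell $(w_i+s_i)\bmod k^2$. The input \emph{passes} $s$ if no two rooks share a row or a column. In that case the occupied cells add up to $(k+1)\binom k2$. Since $0\le|x|<k^2$, it follows that $|x|$ equals
\[
t(s):=\Bigl((k+1)\tbinom k2-\textstyle\sum_i s_i\Bigr)\bmod k^2 .
\]
Whether rooks $i$ and $j$ attack each other depends on at most $2k$ variables, so the test is a CNF of size at most $\binom k2(4^k+1)$.

\medskip\noindent\textbf{Covering the inputs.} For fixed $x$ and uniformly random $s$, the rooks land on independent uniform cells, so $x$ passes with probability $(k!/k^k)^2\ge e^{-2k}$. If we draw $\lceil(n+1)e^{2k}\rceil$ independent tests, the chance that some input passes none is at most $2^ne^{-(n+1)}<1$. Fix a draw in which every input passes some test. Then $f$ is the $\OR$ of the drawn tests with $g(t(s))=1$, a $\Sigma_3$ circuit of size $2^{O(k)}$.
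\end{proof}

\begin{remark}
The test of \cite{LR26} looks only at columns. It therefore learns the weight modulo $k$, and must be repeated with a coprime modulus to learn the rest. One might expect carries to get in the way of using the rows instead. They do not, because we shift the whole number first and take digits afterwards. The shift changes the sum by a known amount modulo $k^2$, and it makes both digits uniform at once.
\end{remark}

\section{Depth \texorpdfstring{$d$}{d}}\label{sec:d}

At larger depths we use a board with more dimensions, which just means numbers with more digits. The comparison of two blocks is now computed recursively. It depends on two weights, but two numbers $w_i,w_j<M$ can be packed into the single number $w_i+Mw_j$. So the induction closes if we allow the variables to have coefficients.

\begin{theorem}\label{thm:general}
Fix integers $d\ge2$ and $c\ge1$. Let $k\ge2$ and $n\le ck^{d-1}$ be integers, and let
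\[
f(x)=g(a_1x_1+\dots+a_nx_n),
\]
where $g\colon\mathbb Z\to\{0,1\}$ is arbitrary and $a_1,\dots,a_n$ are nonnegative integers with sum less than $k^c$. Then $f$ has $\Sigma_d$ and $\Pi_d$ circuits of size $2^{O(k)}$, where the hidden constant depends only on $c$ and $d$.
\end{theorem}

Theorem~\ref{thm:main} is the case $a_1=\dots=a_n=1$, $c=d-1$ and $k=\lfloor n^{1/(d-1)}\rfloor+1$.

\begin{proof}
We induct on $d$, for all $c$ at once. Replacing $g$ by $1-g$ negates $f$, so it is enough to build $\Sigma_d$ circuits. For $d=2$ there are at most $ck$ variables, and a DNF will do.

Let $d\ge3$ and $M=k^c$. Divide the variables into $k$ blocks of at most $ck^{d-2}$ variables each, and let $w_i$ be the sum of the terms $a_\ell x_\ell$ in block $i$. Thus $f(x)=g(\sum_iw_i)$ and $0\le\sum_iw_i<M$.

\medskip\noindent\textbf{The test.} Given $s\in\{0,\dots,M-1\}^k$, write each number $y_i=(w_i+s_i)\bmod M$ with $c$ digits in base $k$. Say that $x$ \emph{passes} $s$ if, for all $i<j$, the numbers $y_i$ and $y_j$ differ in every digit. In that case each digit position takes each of the values $0,\dots,k-1$ exactly once, so $\sum_iy_i$ equals the constant $\sigma=\binom k2(1+k+\dots+k^{c-1})$. Therefore
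\begin{equation}\label{eq:sound}
x\text{ passes }s\quad\Longrightarrow\quad \textstyle\sum_iw_i=t(s):=\bigl(\sigma-\sum_is_i\bigr)\bmod M .
\end{equation}
For fixed $s$, the condition on $y_i$ and $y_j$ is a function of $w_i+Mw_j$, since that number determines $w_i$ and $w_j$. This is a weighted sum of at most $2ck^{d-2}$ variables, whose coefficients total at most $(M-1)+M(M-1)<k^{2c}$. By the induction hypothesis for $d-1$ and $2c$, the condition has a $\Pi_{d-1}$ circuit of size $2^{O(k)}$. So does the test, which is the $\AND$ of $\binom k2$ such conditions.

\medskip\noindent\textbf{Covering the inputs.} For fixed $x$ and uniformly random $s$, the $ck$ digits of $y_1,\dots,y_k$ are independent and uniform. So $x$ passes with probability $(k!/k^k)^c\ge e^{-ck}$. If we draw $\lceil(n+1)e^{ck}\rceil=2^{O(k)}$ independent tests, the chance that some input passes none is at most $2^ne^{-(n+1)}<1$. Fix a draw $S$ in which every input passes some test. By \eqref{eq:sound}, each test $s$ that $x$ passes has $g(t(s))=f(x)$. Hence
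\[
f(x)=\bigvee_{s\in S\,:\ g(t(s))=1}\mathbf 1[x\text{ passes }s],
\]
which is a $\Sigma_d$ circuit of size $2^{O(k)}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The next remark is not needed for it.

\begin{remark}[Explicit circuits]\label{rem:explicit}
The induction only needs a list of $2^{O(k)}$ tests such that each is an $\AND$ of conditions on pairs $(w_i,w_j)$, each determines $\sum_iw_i$, and every input passes at least one. Such a list can be written down with no random choices. We borrow the collision count of Fredman, Koml\'os, and Szemer\'edi \cite{FKS84}, in the spirit of the compact perfect hash functions of Schmidt and Siegel \cite{SS90}. Take $k$ prime, which by Bertrand's postulate costs at most a factor of $2$ in $k$.

Fix a digit position, and let $u_i$ be that digit of $w_i$. A test for this position consists of a slope $\alpha\in\{0,\dots,k-1\}$, nonnegative integers $r_1,\dots,r_k$ with sum at most $k$, and nonnegative integers $h_0,\dots,h_{2k-1}$ with sum exactly $k$. There are $k\binom{2k}{k}\binom{3k-1}{k}\le k\cdot32^k$ of them. With $z_i=u_i+(\alpha i\bmod k)$, the test asks that the pairs $(z_i,r_i)$ be distinct and that $r_i<h_{z_i}$ for all $i$. Each of these conditions involves at most two blocks.

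Exactly $k$ pairs $(z,r)$ satisfy $0\le r<h_z$, so a passing input uses each of them once. Hence $\sum_iz_i=\sum_zzh_z$, and the test determines $\sum_iu_i$.

Now take any input. For $i<j$, the equality $z_i=z_j$ forces $\alpha(j-i)\equiv u_i-u_j\pmod k$, so it holds for at most one slope. Some slope therefore gives at most $\binom k2/k<k$ such equalities. The input passes the test with this slope, with $r_j=|\{i<j:z_i=z_j\}|$, and with $h_z=|\{i:z_i=z\}|$.

The required list consists of all $\AND$s of $c$ such tests, one for each digit position. It has at most $(k\cdot32^k)^c$ members.
\end{remark}

\section{Discussion}

The proof uses little about the Hamming weight. It needs only that the quantity being computed is a sum of contributions from the blocks and has $O(1)$ digits in base $k$. In particular, choosing a larger constant $c$ in Theorem~\ref{thm:general} gives the bound $2^{O(n^{1/(d-1)})}$ for threshold functions with polynomially bounded nonnegative integer weights.

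We have made no attempt to control the constant in the exponent, and $c$ doubles at each level of the induction. Our tests are also far from monotone. The best constant at depth $3$, and the power of monotone depth-$3$ circuits for $\Majority$, are both raised as open problems in \cite{GKPRST26}, and the argument here settles neither.

\end{document}
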